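\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{step}{Step}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Parke--Taylor Factors and Colour Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract} \noindent
  The squared MHV tree amplitude of $n$ gluons, summed over the colours
  of $SU(N)$, is often replaced by its leading term in $N$. We show
  that the supremum of the ratio of the full sum to this term is
  $(n/(N\log n))^n\,e^{O(n)}$, uniformly for $n\ge N^2$. The same order
  of magnitude is found for random gluon directions. Thus, for fixed
  $N$, the leading-colour approximation is typically too small by a
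  factor $n^{n-o(n)}$, and no fixed number of further terms of the colour
  expansion repairs this.
\end{abstract}

\section{Introduction}

In 1986, Parke and Taylor conjectured a closed formula for the scattering
of $n$ gluons with maximal helicity violation (MHV) at tree level
(\cite{pt}); it was proved by Berends and Giele (\cite{bg}). Let
$z=(z_1,\ldots,z_n)$ be distinct points of $\C$, the stereographic
coordinates of the gluon directions, and let $\CC_n$ be the set of
$n$-cycles in the symmetric group. Up to a scalar factor, the amplitude
is the multilinear form
$$
A_z(X_1,\ldots,X_n)
=
\sum_{\sigma\in\CC_n} P_\sigma\,
\tr\big(X_1X_{\sigma(1)}\cdots X_{\sigma^{n-1}(1)}\big),
\qquad
P_\sigma=\prod_{a=1}^n\frac1{z_a-z_{\sigma(a)}}\,,
$$
on traceless $N\times N$ matrices. The \emph{full colour sum} $F$ is the
sum of $|A_z|^2$ as each argument runs through an orthonormal basis for
the scalar product $\tr(XY^*)$. Its leading term in $N$ is $N^nZ$, where
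$Z=\sum_\sigma|P_\sigma|^2$. We study the ratio
$$
r(z)=\frac{F}{N^nZ}\,,
$$
allowing the directions to vary freely.

The leading-colour approximation is a standard tool (\cite{mp}), and
its corrections have been examined by means of linear relations between
ordered amplitudes (\cite{kk}), by diagonalizing the colour matrix
(\cite{zep}), and by passing to the next order in $1/N$ (\cite{fv}).
For $n\le5$, one has $r=1-N^{-2}$ (see \cite{mp}). Exact bounds for
$n=6$ were obtained recently in \cite{six}, the work closest to ours.
There it is also shown, for all $n$, that $r=1-N^{-2}$ if $n-1$ of the
points lie on a circle, and it is conjectured that $r\ge1-N^{-2}$
everywhere. In the other direction, the row sums of the colour matrix
give $r\le\prod_{j<n}(1+j/N)$. To our knowledge, it has been open how
fast the supremum of $r$ really grows with $n$, and how large $r$ is
at a typical configuration. Both questions are answered, up to a factor
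$e^{O(n)}$, by

\begin{thm} \label{main}
  There are absolute constants $c,C>0$ such that the following holds
  for all $N\ge2$ and $n\ge N^2$.
  \begin{enumerate}
  \item[\rm(i)]
    $\displaystyle
    \Big(\frac{c\,n}{N\log n}\Big)^n
    \le \sup_z r(z)\le
    \Big(\frac{C\,n}{N\log n}\Big)^n$.
  \item[\rm(ii)] If $z_1,\ldots,z_n$ are independent and uniformly
    distributed on the sphere, then
    $$
    \E\,\Big|\log r(z)-n\log\frac{n}{N\log n}\Big|\le Cn .
    $$
  \end{enumerate}
\end{thm}

So the row sum bound is off by a factor $(\log n)^n e^{O(n)}$. The lower
estimate, proved in Section~\ref{sums}, comes from a single choice of
colours for which factorially many orderings add up coherently. This
resembles the factorial growth of multi-boson tree amplitudes found by
Cornwall and Goldberg (\cite{cornwall,goldberg}). Most of the work goes
into the upper estimate, which has to hold for points clustered at any
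number of different scales. It occupies Section~\ref{upper}.

The conjecture $r\ge1-N^{-2}$ is \emph{not} settled here. What
Theorem~\ref{main} says about it, and about truncations of the colour
expansion, is discussed at the end of Section~\ref{upper}.

\section{Colour Sums and Random Directions} \label{sums}

We first express $F$ in terms of permutations. We then estimate $F$ and
$Z$ for random directions, and reduce Theorem~\ref{main} to the upper
bound in (i). Throughout the paper, $N\ge2$ and $n\ge N^2$, and
$C_1,C_2,\ldots$ are positive absolute constants.

The pairs $(a,\sigma(a))$ are called the \emph{edges} of
$\sigma\in\CC_n$. Write $\tr_\sigma$ for the trace which multiplies
$P_\sigma$ in $A_z$, and $\kappa(\pi)$ for the number of cycles of a
permutation $\pi$. The formula for $A_z$ makes sense for arbitrary
$N\times N$ matrices. Multilinear forms on these are given the scalar
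product obtained by summing over all $n$-tuples of matrix units $E_{ij}$.

\begin{prop}[Colour Sum] \label{gram}
  The scalar product of $\tr_\sigma$ and $\tr_\tau$ is
  $N^{\kappa(\sigma^{-1}\tau)}$, and
  $$
  F=\|A_z\|^2
  =\sum_{\sigma,\tau\in\CC_n}
  P_\sigma\overline{P_\tau}\,N^{\kappa(\sigma^{-1}\tau)} .
  $$
\end{prop}

This is well known (see \cite{mp}). It rests on the simplest of the
shuffle relations of Kleiss and Kuijf (\cite{kk}), which are the
relations that characterize Lie elements (\cite{ree}). We include the
short argument.

\begin{proof}
  The value of $\tr_\sigma$ at $(E_{i_1j_1},\ldots,E_{i_nj_n})$ is $1$
  if $j_a=i_{\sigma(a)}$ for all $a$, and $0$ otherwise. The scalar
  product therefore counts the tuples $(i_a)$ with
  $i_{\sigma(a)}=i_{\tau(a)}$ for all $a$, which proves the first claim.

  Let $X_a$ be the identity matrix, and let $\rho$ be a cycle on the
  other $n-1$ letters. All cycles obtained by inserting $a$ into $\rho$
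  have the same trace. Insertion after $b$ multiplies $P_\rho$ by
  $$
  \frac{z_b-z_{\rho(b)}}{(z_b-z_a)(z_a-z_{\rho(b)})}
  =\frac1{z_b-z_a}-\frac1{z_{\rho(b)}-z_a}\,,
  $$
  and these factors sum to zero. Hence $A_z$ vanishes. It follows that
  $F$ is unchanged if the normalized identity matrix is added to the
  basis of the traceless matrices. The resulting orthonormal basis may be
  replaced by the matrix units.
\end{proof}

On the sphere, it is natural to multiply both $F$ and $Z$ by
$$
\nu:=\prod_{a=1}^n\big(1+|z_a|^2\big)^2 .
$$

\begin{prop} \label{coherent}
  Let $h=\lfloor n/2\rfloor$. Fix distinct positive values for the moduli
  $|z_a|$, and let the arguments of the $z_a$ be independent and uniform.
  Then
  $$
  \E\log(\nu F)\ge2\log\big(h!\,(h-1)!\big).
  $$
\end{prop}

\begin{proof}
  Call the $h$ points of smallest modulus inner, and the $h$ points of
  largest modulus outer. If $n$ is odd, one middle point remains; denote
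  it by $y$. If $n$ is even, put $y:=1$. Let $X_a$ be $E_{12}$, $E_{21}$
  or $E_{11}$ according as $z_a$ is inner, outer or middle.

  For even $n$, the trace $\tr_\sigma(X)$ is $1$ if $\sigma$ alternates
  between inner and outer points, and $0$ otherwise. There are
  $h!\,(h-1)!$ such cycles. For odd $n$, the cycles with trace $1$ arise
  from these by inserting the middle point after an outer one; all
  other traces vanish. In each edge of a contributing cycle, factor out
  the endpoint of larger modulus. This gives
  $$
  A_z(X)=(-1)^h\,y^{-1}\prod_{z_a\text{ outer}}z_a^{-2}\cdot f(z),
  \qquad
  f(z)=\sum_\sigma\ \prod_{e}\frac1{1-q_e}\,,
  $$
  where $\sigma$ runs through the contributing cycles, $e$ runs through
  the edges of $\sigma$, and $q_e$ is the quotient of the smaller by the
  larger endpoint of $e$. By Proposition~\ref{gram},
  $\nu F\ge\nu|A_z(X)|^2\ge|f(z)|^2$.

  Now multiply the inner points by $\lambda$ and divide the outer points
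  by $\lambda$. Each $q_e$ is multiplied by $\lambda$ or $\lambda^2$. So
  $f$ becomes a function of $\lambda$ which is holomorphic on the closed
  unit disc, and whose value at $0$ is the number of contributing cycles.
  By Jensen's formula, the mean of $\log|f|$ over $|\lambda|=1$ is at
  least $\log(h!\,(h-1)!)$. For $|\lambda|=1$, the substitution preserves
  the distribution of $z$, and the assertion follows.
\end{proof}

\begin{prop} \label{incoherent}
  If $z_1,\ldots,z_n$ are independent and uniform on the sphere, then
  $\nu Z\ge1$ and $\E\log(\nu Z)\le n\log(9n\log n)$.
\end{prop}

\begin{proof}
  Put $U_{ab}:=|z_a-z_b|^2/\big((1+|z_a|^2)(1+|z_b|^2)\big)$. For fixed
  $a$, the $U_{ab}$ with $b\ne a$ are independent and uniform on $[0,1]$.
  Furthermore,
  $$
  1\le\nu Z=\sum_{\sigma\in\CC_n}\prod_aU_{a\sigma(a)}^{-1}
  \le\prod_aV_a\,,
  \qquad
  V_a:=\sum_{b\neq a}U_{ab}^{-1}.
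  $$
  Separate the terms with $U_{ab}\ge1/n$ from the others. As the square
  root is concave and subadditive,
  $$
  \E\sqrt{V_a}
  \le\Big(n\int_{1/n}^1\frac{dx}x\Big)^{1/2}
  +n\int_0^{1/n}\frac{dx}{\sqrt x}
  =\sqrt{n\log n}+2\sqrt n
  \le3\sqrt{n\log n}\,.
  $$
  Hence $\E\log V_a\le2\log\E\sqrt{V_a}\le\log(9n\log n)$.
\end{proof}

We can now give the \textbf{proof of Theorem~\ref{main}}. The upper bound
in (i) is Theorem~\ref{ceiling} below. Let $z$ be random as in (ii). The
moduli of the $z_a$ are almost surely distinct and, given the moduli, the
arguments are independent and uniform. Since
$2\log(h!\,(h-1)!)\ge2n\log n-C_1n$, Propositions~\ref{coherent}
and~\ref{incoherent} give
$$
\E\log r=\E\log(\nu F)-\E\log(\nu Z)-n\log N
\ge n\log\frac n{N\log n}-C_2n .
$$
This implies the lower bound in (i). Finally, the random variable
$$
Y:=\log r-n\log\frac n{N\log n}
$$
satisfies $Y\le C_3n$, by Theorem~\ref{ceiling}, and $\E Y\ge-C_2n$.
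Therefore $\E|Y|\le(2C_3+C_2)n$, which is (ii).

\section{The Upper Bound} \label{upper}

It remains to show that
\begin{equation} \label{goal}
  F\le\Big(\frac{Cn}{\log n}\Big)^nZ
\end{equation}
for every configuration $z$. The origin of the logarithm can be seen in
a simple case.

\begin{example}
  Let the points form a regular grid in the unit square, and let $N$ be
  fixed. Then $\sum_{b\ne a}|z_a-z_b|^{-1}=O(n)$ for each $a$, hence
  $F\le n^{2n}e^{O(n)}$. By contrast, $\sum_{b\neq a}|z_a-z_b|^{-2}$ is
  of order $n\log n$, because all scales between $n^{-1/2}$ and $1$
  contribute alike. Step~\ref{two} below turns this into
  $Z\ge(n\log n)^ne^{-O(n)}$.
\end{example}

In general, we sort the cycles by the places and lengths of their edges.
We bound $F$ by the contribution of one optimal class, and then bound $Z$
from below by means of this class. Two preparations are needed. The first is
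the standard lower bound for the Riesz $2$-energy (compare \cite{ks}).

\begin{prop} \label{energy}
  If $x_1,\ldots,x_u$ are $u\ge2$ distinct points in a square of side
  $\ell$, then
  $$
  \sum_{i<j}|x_i-x_j|^{-2}\ge\frac{u^2\log u}{32\,\ell^2}\,.
  $$
\end{prop}

\begin{proof}
  Divide the square into $4^k$ equal cells, and let $p_k$ be the number
  of pairs lying in a common cell. If $4^k\le u/2$, then
  $p_k\ge\frac u2(u4^{-k}-1)\ge u^24^{-k-1}$, by convexity. There are at
  least $\frac13\log_2u$ such integers $k\ge0$. A pair at distance
  $\delta$ can share a cell only if $4^k\le2\ell^2\delta^{-2}$, so it
  contributes at most $\frac83\ell^2\delta^{-2}$ to $\sum_k4^kp_k$. Thus
  $\frac83\ell^2\sum_{i<j}|x_i-x_j|^{-2}\ge\frac1{12}u^2\log_2u$.
\end{proof}

The second preparation replaces distances by sizes of dyadic squares. It
uses a random shift, as in Arora's work on the travelling salesman
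problem (\cite{arora}). The ratio $F/Z$ is invariant under translations
and dilations, so we may assume that all $z_a$ lie in $[0,1)^2$. The
\emph{dyadic squares} are $[0,2)^2$ and the half-open squares obtained
from it by repeated quartering. For $\omega\in[0,1)^2$, let
$\ell_\omega(a,b)$ be the side of the smallest dyadic square containing
$z_a+\omega$ and $z_b+\omega$, and set
$$
w_\sigma:=\prod_a\ell_\omega(a,\sigma(a))^{-1},
\qquad
G_\omega:=\sum_{\sigma,\tau\in\CC_n}
w_\sigma w_\tau\,N^{\kappa(\sigma^{-1}\tau)} .
$$

\begin{prop} \label{shift}
  There is an $\omega$ such that $F\le e^{8n}G_\omega$.
\end{prop}

\begin{proof}
  Choose $\omega$ uniformly. Let $a\ne b$ and $\delta:=|z_a-z_b|$. For
  $k\ge0$, the grid of mesh $2^{-k}$ separates the two shifted points
  with probability at most $2^{k+1}\delta$. For $\lambda\ge1$, it follows
  that $\ell_\omega(a,b)>\lambda\delta$ has probability at most
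  $4/\lambda$. Indeed, this event is impossible if $\lambda\delta\ge2$,
  and otherwise we take $k$ with $2^{-k}\le\lambda\delta<2^{1-k}$.
  Therefore
  $$
  \E\log\frac{\ell_\omega(a,b)}\delta
  \le\int_1^\infty\frac{4\,d\lambda}{\lambda^2}=4 .
  $$
  Let
  $G:=\sum_{\sigma,\tau}|P_\sigma P_\tau|N^{\kappa(\sigma^{-1}\tau)}$, so
  that $F\le G$. The quotient $G_\omega/G$ is a weighted mean, with
  weights independent of $\omega$, of products of $2n$ factors
  $|z_a-z_b|/\ell_\omega(a,b)$. By concavity of the logarithm,
  $\E\log(G_\omega/G)\ge-8n$.
\end{proof}

Fix such an $\omega$, and replace each $z_a$ by $z_a+\omega$. A
\emph{node} is a dyadic square which has points in at least two of its
quarters. Under inclusion, the nodes and the points form a rooted tree
whose leaves are the points. Each node has at least two children, so
there are at most $n-1$ nodes. The side of a node $Q$ is denoted by
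$\ell_Q$, and that of the root by $\ell_0$. An edge \emph{belongs to} the
smallest dyadic square containing both its endpoints; this is a node.

Let $m=(m_Q)$ be a family of nonnegative integers indexed by the nodes.
Put $s_a:=1$ for each leaf $a$ and, recursively,
$$
t_Q:=\sum_{R\text{ child of }Q}s_R\,,
\qquad
s_Q:=t_Q-m_Q\,.
$$
Thus $s_Q$ is the number of points in $Q$ minus $\sum_{R\subseteq Q}m_R$.
We call $m$ a \emph{profile} if $s_Q\ge1$ for all $Q$, with equality at
the root. In this case, $t_Q\le n$ and $\sum_Qm_Q=n-1$. In particular,
there are at most $4^n$ profiles. Define
$$
\Psi(m):=\prod_Q\frac1{\ell_Q^{\,m_Q}\;m_Q!}
\Big(\frac{t_Q!}{s_Q!}\Big)^{7/4} .
$$

A profile prescribes a way of assembling a path through all the points.
Fix an order of the nodes in which children precede their parents, and
start with $n$ paths consisting of one point each. When $Q$ is reached,
make $m_Q$ \emph{moves}, each of which joins two different paths in $Q$
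end to end by a new edge. The number of paths in $Q$ just before these
moves is, in turn,
$$
u=t_Q,\ t_Q-1,\ \ldots,\ s_Q+1,
$$
whatever the earlier choices were. A complete sequence of $n-1$ moves is
called a \emph{history}. We shall use histories of directed paths as well
as histories of undirected ones.

The proof of \eqref{goal} rests on three steps.

\begin{step} \label{one}
  $F\le C_4^n\,n^{n/2}\,\ell_0^{-2}\,\max_m\Psi(m)^2$.
\end{step}

\begin{proof}
  Each $\sigma\in\CC_n$ has an edge belonging to the root. Remove one such
  edge, and let $m_Q$ be the number of remaining edges which belong
  to~$Q$. These edges form a path, whose restriction to $Q$ has $s_Q$
  components. So $m$ is a profile. Let $\CC(m)$ be the set of cycles
  leading to $m$. On this set,
  $w_\sigma=\ell_0^{-1}\prod_Q\ell_Q^{-m_Q}$.

  Consider histories of directed paths. A move chooses the last point $a$
  of one path and the first point $b$ of another, and sets $\tau(a):=b$.
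  Closing up the final path yields a cycle $\tau$. Every
  $\tau\in\CC(m)$ arises from at least $\prod_Qm_Q!$ histories, as the
  edges belonging to one node may be inserted in any order. There are at
  most $u^2$ choices for a move. Hence
  $$
  |\CC(m)|\le\prod_Q\frac1{m_Q!}\prod_{u=s_Q+1}^{t_Q}u^2 .
  $$

  Next fix $\sigma$. During a history, $\sigma^{-1}\tau$ is a partially
  defined injection. Give a move the weight $N$ if it completes a cycle
  of this injection, and the weight $1$ otherwise. For given $a$, at most
  one choice of $b$ completes a cycle. The possible moves therefore have
  total weight at most $u(u+N)$. The closing edge completes one more
  cycle, and so
  $$
  \sum_{\tau\in\CC(m)}N^{\kappa(\sigma^{-1}\tau)}
  \le N\prod_Q\frac1{m_Q!}\prod_{u=s_Q+1}^{t_Q}u(u+N).
  $$
  Since $N\le\sqrt n$ and $u\le n$, we have $u+N\le2\sqrt{nu}$. Multiplying
  the two estimates, we obtain
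  $$
  \sum_{\sigma,\tau\in\CC(m)}w_\sigma w_\tau N^{\kappa(\sigma^{-1}\tau)}
  \le(2\sqrt n)^n\,\ell_0^{-2}\,\Psi(m)^2 .
  $$
  By Proposition~\ref{gram}, the left side is the squared norm of
  $\sum_{\sigma\in\CC(m)}w_\sigma\tr_\sigma$, and $G_\omega$ is the
  squared norm of the sum of these forms over all profiles. The triangle
  inequality gives
  $G_\omega\le16^n(2\sqrt n)^n\ell_0^{-2}\max_m\Psi(m)^2$. Now apply
  Proposition~\ref{shift}.
\end{proof}

\begin{step} \label{two}
  For every profile $m$,
  $$
  Z\ge\frac1{32^n\,n\,\ell_0^2}\;
  \prod_Q\ \prod_{u=s_Q+1}^{t_Q}\frac{u\log u}{\ell_Q^2}\,.
  $$
\end{step}

\begin{proof}
  This time, consider histories of undirected paths, and give an edge
  $\{a,b\}$ the weight $|z_a-z_b|^{-2}$. The weight of a path, or of a
  history, is the product of the weights of its edges.

  Suppose that there are $u$ paths in $Q$, and select one endpoint of
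  each. Any two of the selected points may be joined. By
  Proposition~\ref{energy}, the possible moves have total weight at least
  $u^2\log u/(32\ell_Q^2)$. The total weight of all histories is therefore at
  least the product of these numbers over all $Q$ and $u$.

  A given final path contains no cycle, so at most $u-1$ of its edges can
  serve as the next move. It thus arises from at most
  $\prod_Q\prod_u(u-1)$ histories. Consequently, the total weight $W$ of
  all undirected paths through the $n$ points satisfies
  $$
  W\ge32^{-n}\prod_Q\prod_{u=s_Q+1}^{t_Q}\frac{u\log u}{\ell_Q^2}\,.
  $$
  Each path has two orientations, and can be closed up by an edge of
  weight at least $1/(2\ell_0^2)$. Each cycle is obtained from $n$
  directed paths. Hence $nZ\ge W/\ell_0^2$.
\end{proof}

When these two bounds are compared, a factor $\binom{t_Q}{m_Q}^2$ is lost
at each node. For an optimal profile, this loss can be controlled by a
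local exchange.

\begin{step} \label{three}
  If the profile $m$ maximizes $\Psi$, then
  $$
  \prod_Q\binom{t_Q}{m_Q}
  \le C_5^n\prod_Q\Big(\frac n{t_Q}\Big)^{m_Q/8}.
  $$
\end{step}

\begin{proof}
  For a leaf $a$ and a node $Q$ containing it, put
  $$
  S_a(Q):=\prod_{R\ni a,\ R\subsetneq Q}\frac{s_R}{t_R}\,,
  \qquad
  p_a(Q):=S_a(Q)\,\frac{m_Q}{t_Q}\,,
  $$
  where $R$ runs through nodes. Induction on the tree shows that
  $\sum_{a\in Q}S_a(Q)=t_Q$. This gives the first of the relations
  \begin{equation} \label{mass}
    \sum_{a\in Q}p_a(Q)=m_Q\,,
    \qquad
    \sum_{R\supseteq Q}p_a(R)\le S_a(Q)\le1 ;
  \end{equation}
  the sum in the second one telescopes.

  Fix $a$, and write $S$ and $p$ for $S_a$ and $p_a$. Call a node $Q$
  \emph{active} if $a\in Q$ and $m_Q\ge1$. The \emph{type} of an active
  node is the pair of nonnegative integers
  $$
  j(Q):=\Big\lfloor\log_2\frac n{t_Q}\Big\rfloor,
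  \qquad
  k(Q):=\Big\lfloor\log_2\frac1{S(Q)}\Big\rfloor .
  $$
  We claim that any two active nodes $Q\subsetneq Q'$ of the same type
  satisfy
  \begin{equation} \label{decay}
    p(Q')\le16\,\frac{\ell_Q}{\ell_{Q'}}\;p(Q).
  \end{equation}

  Equality of types implies $t_{Q'}<2t_Q$ and
  $$
  \varrho:=\prod_{Q\subseteq R\subsetneq Q'}\frac{s_R}{t_R}
  =\frac{S(Q')}{S(Q)}>\frac12\,.
  $$
  In particular, $s_Q>m_Q\ge1$, so that $t_Q\ge3$. The value of $t$ at a
  node is at least the value of $s$ at any of its children. Hence
  $s_R\ge\varrho\,t_Q>1$ whenever $Q\subseteq R\subsetneq Q'$.

  Increase $m_Q$ by one and decrease $m_{Q'}$ by one. This lowers $s_R$
  by one for $Q\subseteq R\subsetneq Q'$, lowers $t_R$ by one for
  $Q\subsetneq R\subseteq Q'$, and changes no other value of $s$ or $t$.
  The result $m'$ is therefore a profile. By maximality,
  $$
  1\ge\frac{\Psi(m')}{\Psi(m)}
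  =\frac{\ell_{Q'}}{\ell_Q}\cdot\frac{m_{Q'}}{m_Q+1}
  \Big(\frac{\varrho\,t_Q}{t_{Q'}}\Big)^{7/4}
  \ge\frac1{16}\cdot\frac{\ell_{Q'}}{\ell_Q}\cdot
  \frac{m_{Q'}/t_{Q'}}{m_Q/t_Q}\,.
  $$
  Here we used $m_Q+1\le2m_Q$, $\varrho^{7/4}\ge\frac14$ and
  $(t_Q/t_{Q'})^{3/4}\ge\frac12$. As $S(Q')\le S(Q)$, this proves
  \eqref{decay}.

  For active $Q$, let $i(Q)$ be the number of active nodes of the same
  type which are properly contained in $Q$. The side of a node is at
  least twice that of any node properly contained in it. So
  \eqref{decay} gives $p(Q)\le16\cdot2^{-i(Q)}p(Q_0)$, where $Q_0$ is the
  smallest active node of the type of $Q$. In the following sums, $Q$ runs
  through the active nodes. By \eqref{mass},
  $$
  \sum_Qp(Q)\,i(Q)\le16\sum_{i\ge1}i\,2^{-i}=32,
  \qquad
  \sum_Qp(Q)\,k(Q)\le\sum_{k\ge1}2^{-k}=1 .
  $$
  Put $\theta(Q):=2^{-j(Q)/8-k(Q)-i(Q)}$. An active node is determined by
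  its triple $(j,k,i)$, so $\sum_Q\theta(Q)\le4/(1-2^{-1/8})<50$. The
  inequality $p\log(\theta/p)\le\theta$ now yields
  $$
  \sum_Qp(Q)\log\frac1{p(Q)}
  \le50+\sum_Qp(Q)\log\frac1{\theta(Q)}
  \le75+\frac18\sum_Qp(Q)\log\frac n{t_Q}\,.
  $$

  Use $t_Q/m_Q\le1/p_a(Q)$ on the left, and sum over all leaves $a$. By
  \eqref{mass},
  $$
  \sum_{m_Q\ge1}m_Q\log\frac{t_Q}{m_Q}
  \le75\,n+\frac18\sum_{m_Q\ge1}m_Q\log\frac n{t_Q}\,.
  $$
  Since $\binom tm\le(et/m)^m$ for $m\ge1$, the assertion holds with
  $C_5=e^{76}$.
\end{proof}

The three steps combine to give

\begin{thm} \label{ceiling}
  There is an absolute constant $C$ such that
  $r(z)\le\big(Cn/(N\log n)\big)^n$ for all $N\ge2$, $n\ge N^2$ and all
  distinct $z_1,\ldots,z_n\in\C$.
\end{thm}

\begin{proof}
  Let $m$ maximize $\Psi$. Steps~\ref{one} and~\ref{two} give
  $$
  \frac FZ\le C_6^n\,n^{n/2}
  \prod_Q\bigg(\binom{t_Q}{m_Q}^{2}
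  \prod_{u=s_Q+1}^{t_Q}\frac{\sqrt u}{\log u}\bigg).
  $$
  On $[2,\infty)$, the function $x^{1/4}/\log x$ decreases until $x=e^4$
  and increases afterwards, and its value at $2$ is less than three times
  its minimum. For $2\le u\le t_Q\le n$, it follows that
  $$
  \frac{\sqrt u}{\log u}\le3\,u^{1/4}\,\frac{n^{1/4}}{\log n}
  \le\frac{3\sqrt n}{\log n}\Big(\frac{t_Q}n\Big)^{1/4}.
  $$
  There are $m_Q$ such factors at the node $Q$, and $n-1$ in all. By
  Step~\ref{three}, the powers of $t_Q/n$ compensate for the binomial
  coefficients, so that
  $$
  \frac FZ\le C_6^n\,C_5^{2n}\,n^{n/2}
  \Big(\frac{3\sqrt n}{\log n}\Big)^{n-1}
  \le\Big(\frac{Cn}{\log n}\Big)^n .
  $$
  This is \eqref{goal}. Dividing by $N^n$ completes the proof.
\end{proof}

We close with two consequences for fixed $N$ and random directions. By
Theorem~\ref{main}(ii) and Markov's inequality,
$\log r/(n\log n)$ tends to $1$ in probability. In particular, the
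inequality $r\ge1-N^{-2}$ conjectured in \cite{six} holds with
probability tending to $1$. Whether it holds for every $z$ remains open.

Second, suppose that the sum in Proposition~\ref{gram} is truncated by
keeping only the terms with $\kappa(\sigma^{-1}\tau)\ge n-D$. A
permutation with $n-d$ cycles is a product of $d$ transpositions, so each
row of the truncated colour matrix has at most $(D+1)n^{2D}$ non-zero
entries. The truncated sum is thus at most $(D+1)n^{2D}N^nZ$ in absolute
value. For any fixed $\varepsilon>0$ and $D\le(\frac12-\varepsilon)n$,
its ratio to $F$ tends to zero in probability. The number of orders in
$1/N$ needed to approximate $F$ therefore grows linearly with $n$.

Our constants are far from optimal. We do not know whether
$\frac{\log n}n\,(\sup_zr)^{1/n}$ has a limit as $n\to\infty$.

\end{document}
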